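\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introthm}{Theorem}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbb A}
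\newcommand{\bC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\on}{\textup{ on }}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\simar}{\overset\sim\longrightarrow}

\title{Coassembly in homotopy $K$-theory is a completion map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the homotopy limit problem for homotopy $K$-theory, and for $K$-theory with finite coefficients, for any linear algebraic group in characteristic zero acting on a singular quasi-projective variety or on a dg category. We also prove that Weibel's homotopy $K$-theory of quotient stacks is invariant under vector bundle torsors, and deduce cdh descent and Blanc's lattice property with no condition on the stabilizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah and Segal \cite{AS} proved that, for a compact Lie group $G$ and a finite $G$-complex $X$, the $K$-theory of the Borel construction is the completion of $K_G(X)$ at the augmentation ideal $I_G$ of the representation ring. Thomason recognized this as one case of a general homotopy limit problem \cite{Tho83}. In \cite{Tho86} he proved a version for linear algebraic groups, using the Bott-inverted $K$-theory of coherent sheaves with finite coefficients. On a singular variety, however, the counterpart of $K_G(X)$ is the $K$-theory of perfect complexes, and there d\'evissage is not available.

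In this paper we prove the completion theorem for perfect complexes in characteristic zero, for homotopy $K$-theory $KH$ and for $K$-theory with finite coefficients. The group, the singularities and the stabilizers are arbitrary. The proof works for every $\bA^1$-invariant localizing invariant, and the variety may be replaced by a dg category.

For a linear algebraic group $G$, the space $EG$ is approximated by varieties $E_iG$ with free action \cite{Tot,MV}, and the homotopy limit map takes the form
\[ K([X/G]) \longrightarrow \holim_i K\big((X\times E_iG)/G\big). \]
Krishna \cite{Kri} proved a completion theorem for smooth projective $X$, and Carlsson and Joshua \cite{CJ} proved one for coherent sheaves. Tabuada and Van den Bergh \cite{TVdB2} treated all $\bA^1$-invariant localizing invariants when a torus acts on a smooth scheme, and certain of them when the group is reductive. The closest result to ours is due to Elmanto, Kubrak and Sosnilo \cite{EKS}. They allow $X$ to be singular, provided that the stabilizers are \emph{nice}, which in characteristic zero means that their identity components are tori. They also show that integral $K$-theory can fail the completion theorem without this hypothesis. The hypothesis excludes, for instance, every action of $SL_2$ that has a fixed point. To our knowledge, the general case was open both for $KH$ and with finite coefficients.

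Malkiewich and Merling \cite{MM} proved that, in topology, the homotopy limit map is a coassembly map $F\to F_{\%}$. That is, it is the unit of an adjunction between restriction and right Kan extension, and so it has a universal property. We carry this over to the stack $BG$, with affine schemes in the role of simplices. (Right Kan extensions from schemes are also used in \cite{KhR,EKS}.) The fiber of the homotopy limit map is then an invariant of the same kind as $F$, defined on all linear categories and vanishing on the free ones. This turns the completion problem into a question about noncommutative motives over $BG$, in which $X$ does not appear.

\begin{introthm}[Proposition \ref{holim} and Theorem \ref{completion}]\label{first}
Let $G$ be a linear algebraic group over a field of characteristic zero, $C$ a $\Perf(BG)$-linear category, and $F$ an $\bA^1$-invariant localizing invariant. The coassembly map $F(C)\to F_{\%}(C)$ is equivalent to the homotopy limit map, and it is the derived completion at $I_G$. In particular, for every quotient stack $[X/G]$,
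\[ KH([X/G])^\wedge_{I_G}\simar \holim_i KH\big((X\times E_iG)/G\big), \]
and the same holds for $K/\ell$, for every integer $\ell\geq1$.
\end{introthm}

As in \cite{AS}, we reduce to a torus by way of the flag variety. In algebraic geometry the flag variety only leads to a Borel subgroup, and to remove its unipotent radical one needs invariance under vector bundle torsors. Over a scheme this follows from $\bA^1$-invariance, since torsors are Zariski locally trivial. Over a stack such as $B\mathbb G_a$ they are not. The main new step is Proposition \ref{torsors}, which proves the invariance anyway. We compactify the torsor and observe that, on the formal neighborhood of the boundary, a certain line bundle $N$ has powers $N^t$ that depend polynomially on $t$.

The same difficulty has left two definitions of $KH$ for stacks in the literature. Krishna and Ravi \cite{KrR} use Weibel's formula $KH(\cX)=|K(\cX\times\Delta^\bullet)|$, as we do. This is the version that computes $K/\ell$. Hoyois \cite{Hoy20} imposes invariance under torsors by a further localization and proves cdh descent for the resulting theory. He compares it with Weibel's formula when the group is an extension of a finite group by a diagonalizable one. Descent for Weibel's formula is known for nice stabilizers \cite{HK,BKRS}. Our second result removes that restriction, and shows that the further localization changes nothing.

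\begin{introthm}[Theorem \ref{stacks}]\label{second}
Let $\cX=[X/G]$ be a quotient stack over a field $k$ of characteristic zero.
\begin{enumerate}
\item Every vector bundle torsor $\cY\to\cX$ induces an equivalence $KH(\cX)\simeq KH(\cY)$.
\item $KH$ is nil-invariant and satisfies descent for abstract blow-ups of $\cX$.
\item If $k$ is algebraically closed and $G$ is connected, then $KH_j(\cX)=0$ for $j<-\dim X$.
\item If $k=\bC$, the Chern character $\Ktop(\cX)\otimes\bC\to HP(\cX)$ is an equivalence.
\end{enumerate}
\end{introthm}

Part (4) is the conclusion of Blanc's lattice conjecture \cite{Bla} for the category $\Perf(\cX)$. Earlier cases for stacks include smooth quotients with a semi-complete KN stratification \cite{HLPo}, the extensions of these in \cite{ES}, and Deligne--Mumford stacks \cite{Kha}.

\begin{rem}
Theorem \ref{first} has content for ordinary rings. It implies that $KH(R)\simeq KH(R[y;\delta])$ for every $\mathbb Q$-algebra $R$ and every derivation $\delta$, see Corollary \ref{ore}. For regular noetherian $R$ this follows from Quillen's theorem on filtered rings \cite[\S 6]{Qui}. The general statement is an algebraic analogue of Connes's Thom isomorphism \cite{Con}. It is false in characteristic $p$. For $R=\mathbb F_p[x]/(x^p)$ and $\delta=d/dx$, the ring $R[y;\delta]$ is $M_p(\mathbb F_p[y^p])$, and the map on $KH_0=\mathbb Z$ is multiplication by $p$.
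\end{rem}

\begin{rem}
Whenever $G$ acts on a scheme, we assume there is a linearized ample line bundle. This ensures that $[X/G]$ has enough perfect complexes. It is automatic for normal quasi-projective $X$. We make no claim about more general actions.
\end{rem}

\textbf{Conventions.} We work over a field $k$ of characteristic zero. A \emph{quotient stack} is a stack $[X/G]$, where $G$ is a linear algebraic group and $X$ is a $G$-scheme of finite type with a $G$-linearized ample line bundle. Categories of complexes are $\infty$-categories, functors between them are derived, and $K$ is nonconnective $K$-theory. We abbreviate $F(\Perf(\cX))$ to $F(\cX)$.

\section{Review of homotopy invariants and coassembly}

Quasi-projective schemes are quotient stacks. So is $BG$, and so is any stack that is representable and quasi-projective over a quotient stack. We use two standard facts about a quotient stack $\cX$.
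\begin{itemize}
\item For a closed substack $Z$, the category $\QCoh(\cX\on Z)$ of complexes supported on $Z$ is compactly generated, its compact objects are its perfect complexes, and
\[ \Perf(\cX\on Z)\to\Perf(\cX)\to\Perf(\cX\setminus Z) \]
is an exact sequence of idempotent complete stable categories \cite{BFN,HR}.
\item For maps of quotient stacks $\cY\to\cX\leftarrow\cY'$, one of them flat, we have
\[ \Perf(\cY)\otimes_{\Perf(\cX)}\Perf(\cY')\simeq\Perf(\cY\times_\cX\cY') \]
by \cite[Theorem 4.7]{BFN}.
\end{itemize}

Let $\Cat_\cX$ be the category of $\Perf(\cX)$-modules in small idempotent complete stable categories. We call its objects and morphisms \emph{linear}. For $C\in\Cat_\cX$ and $\cY\to\cX$, put
\[ C_\cY=C\otimes_{\Perf(\cX)}\Perf(\cY),\qquad C[t]=C_{\cX\times\bA^1}. \]
When $\cX=BG$, one should think of $C_{\Spec k}$ as a dg category with $G$-action and of $C$ as its category of equivariant objects. Since $\Perf(\cX)$ is rigid, adjoints of linear functors are linear, and tensoring with a linear category preserves exact sequences \cite{HSS}.

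A functor $F$ from $\Cat_\cX$ to spectra is
\begin{itemize}
\item \textbf{localizing} if it takes $0$ to $0$ and exact sequences to cofiber sequences, and
\item a \textbf{homotopy invariant} if in addition $F(C)\to F(C[t])$ is always an equivalence.
\end{itemize}
We do not ask that $F$ preserve filtered colimits, so any limit of homotopy invariants is a homotopy invariant. If $F$ is one, then so is $C\mapsto F(C_\cY)$. The main examples are restricted from $\Cat_{\Spec k}$. They are $KH$ \cite{Wei}, $K/\ell\simeq KH/\ell$ \cite{Tab}, periodic cyclic homology $HP$ \cite{Goo,Kel}, and for $k=\bC$ topological $K$-theory $\Ktop$ \cite{Bla,AH}. The exact sequence above gives every such $F$ the Mayer--Vietoris property for open covers, and more generally Nisnevich excision \cite{HK}.

As in \cite{BGT,HSS}, there is a universal homotopy invariant
\[ M\colon\Cat_\cX\to\Mot(\cX). \]
To construct it, pass to a universe in which $\Cat_\cX$ is small, take presheaves of spectra under Day convolution, and localize so that the Yoneda functor satisfies the two conditions above. The relations are closed under tensoring with linear categories, so $\Mot(\cX)$ and $M$ are symmetric monoidal. Every homotopy invariant extends uniquely to a colimit-preserving functor on $\Mot(\cX)$. We write $\one=M(\cX)$ for the unit. We need three formal properties.

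First, $M$ identifies homotopic functors. Here a \emph{homotopy} is a linear functor $C\to C'[t]$, and it joins its specializations at $t=0$ and $t=1$.

Second, for $f\colon\cY\to\cX$, extension and restriction of scalars give exact functors $f^*$ and $f_*$ on motives. They satisfy $Q\otimes f_*Q'\simeq f_*(f^*Q\otimes Q')$, because this holds for linear categories.

Third, tensoring with perfect complexes gives, by additivity, a ring homomorphism $K_0(\cX)\to\pi_0\End(\one)$. The commutative ring spectrum $\End(\one)$ acts on $F(C)$, naturally in $F$ and $C$. For $x_1,\dots,x_n\in K_0(\cX)$ we write $\one/(x_1,\dots,x_n)$ for the tensor product of the cofibers $\one/x_j$.

Completions are formed with respect to this action. For an ideal $I\subseteq K_0(\cX)$, a module $A$ is \emph{$I$-complete} if $\holim(\cdots\xrightarrow{x}A\xrightarrow{x}A)$ vanishes for each $x\in I$. An \emph{$I$-completion} is an initial map to an $I$-complete module. If $I=(x_1,\dots,x_n)$, then a map to an $I$-complete module is an $I$-completion exactly when its fiber $A$ satisfies $A/(x_1,\dots,x_n)=0$, see \cite[\S 7.3]{SAG}.

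\begin{prop}[compare \cite{TVdB1}]\label{thom}
Let $p\colon V\to\cX$ be a vector bundle with zero section $i$. Then $p^*\colon\one\to M(V)$ and $i_*\colon\one\to M(V\on\cX)$ are equivalences. For a line bundle $L$,
\[ M(L\setminus 0)\simeq\one/(1-[L]^{-1}). \]
\end{prop}

\begin{proof}
Let $\mu$ be the self-map $(v,t)\mapsto(tv,t)$ of $V\times\bA^1$. Pullback along $\mu$ gives a homotopy from $p^*i^*$ to the identity, and $i^*p^*$ is the identity.

The category $\Perf(V\on\cX)$ is generated as a thick subcategory by the image of $i_*$, and likewise over $\cX\times\bA^1$. Since $p_*i_*$ is the identity and $\mu_*i_*=i_*$, the functors $p_*$ and $\mu_*$ preserve perfect complexes supported on the zero section. By base change, $\mu_*$ gives a homotopy from $i_*p_*$ to the identity.

Thus $M(L\setminus0)$ is the cofiber of $i^*i_*\colon\one\to\one$. By the Koszul resolution this map is $1-[L]^{-1}$.
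\end{proof}

Now let $\Aff_{BG}$ be the category of smooth affine $k$-schemes $S$ with a map to $BG$. For a homotopy invariant $F$ on $\Cat_{BG}$, the \emph{coassembly map} is
\[ F(C)\longrightarrow F_{\%}(C)=\holim_{S\in\Aff_{BG}^{\mathrm{op}}}F(C_S). \]
This is the formula of \cite[\S 2]{MM} with $\Aff_{BG}$ replacing the category of simplices. Its target is again a homotopy invariant.

\section{Proof of Theorem \ref{first}}

We begin by identifying coassembly with the homotopy limit map. Call $C\in\Cat_{BG}$ \emph{free} if it is obtained by restriction of scalars from $\Cat_Y$, for some smooth quasi-projective scheme $Y$ over $BG$.

\begin{prop}\label{free}
The coassembly map is an equivalence on free categories.
\end{prop}

\begin{proof}
Both $F$ and $F_{\%}$ satisfy Mayer--Vietoris on $Y$, so we may assume $Y$ is affine. Since $G$ is smooth and affine, $S\mapsto Y\times_{BG}S$ defines a functor $\Aff_{BG}\to(\Aff_{BG})_{/Y}$. It is right adjoint to the forgetful functor, hence cofinal. Moreover
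\[ C_S\simeq C\otimes_{\Perf(Y)}\Perf(Y\times_{BG}S). \]
So $F_{\%}(C)$ is the homotopy limit of $F(C\otimes_{\Perf(Y)}\Perf(S'))$ over all $S'\in(\Aff_{BG})_{/Y}$. This category has the terminal object $Y$, and the limit is $F(C)$.
\end{proof}

Fix a faithful representation $V$ of $G$, of dimension $n$, and regard it also as a vector bundle on $BG$. For $i\geq n$ let $E_iG$ be the variety of injective linear maps $V\to k^i$. The quotient $B_iG=E_iG/G$ is a bundle over a Grassmannian with fiber $GL(V)/G$, and it is a smooth quasi-projective scheme. The \emph{homotopy limit map} is
\[ F(C)\longrightarrow\holim_iF(C_{B_iG}). \]
Recall that $G$ is \emph{special} if its torsors are Zariski locally trivial. Examples are $GL_n$ and all unipotent groups.

\begin{prop}\label{holim}
The coassembly map is equivalent to the homotopy limit map. If $G$ is special, it is also equivalent to the map $F(C)\to\Tot F(C_{G^\bullet})$, where $G^\bullet$ is the \v Cech nerve of $\Spec k\to BG$.
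\end{prop}

\begin{proof}
Let $F'(C)$ be either $\holim_iF(C_{B_iG})$ or $\Tot F(C_{G^\bullet})$. We show that the right and bottom maps in the following square are equivalences.
\[ \xymatrix{ F\ar[r]\ar[d] & F'\ar[d]\\ F_{\%}\ar[r] & F'_{\%} } \]
The functor $F'$ is a limit of functors $F((-)_Y)$ with $Y$ a smooth quasi-projective scheme. The coassembly map of $F((-)_Y)$ at $C$ is the coassembly map of $F$ at the free category $C_Y$. Coassembly commutes with limits of invariants, so the right map is an equivalence by Proposition \ref{free}.

For the bottom map it is enough to show that $F(C)\simeq F'(C)$ when $C$ is linear over some $S\in\Aff_{BG}$. By Mayer--Vietoris we may work Zariski locally on $S$. In the second case we may then assume that $S\to BG$ lifts to $\Spec k$. The \v Cech nerve splits after base change to $S$, and the claim follows.

In the first case we may assume that $V$ is trivial on $S$, so that $C_{B_iG}\simeq C\otimes_k\Perf(E_iG)$ compatibly in $i$. A rational point of $E_iG$ shows that $F(C)\to F(C_{B_iG})$ is split injective. Choose an isomorphism $\varphi_0\colon V\to k^n$. The formula
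\[ (\varphi,t)\longmapsto\big((1-t)\varphi,\ t\varphi_0\big) \]
is a homotopy from the inclusion $E_iG\to E_{i+n}G$ to a constant map. Hence the cofibers of the maps $F(C)\to F(C_{B_iG})$ form a tower in which each $n$-fold composite is zero on homotopy groups. Its homotopy limit vanishes.
\end{proof}

The next step is the invariance that lets us pass from a Borel subgroup to a torus.

\begin{prop}\label{torsors}
Let $\cX$ be a quotient stack and $q\colon\cY\to\cX$ a torsor under a vector bundle. Then $q^*\colon\one\to M(\cY)$ is an equivalence. Hence $F(C)\simeq F(C_\cY)$ for every homotopy invariant $F$ and every $C\in\Cat_\cX$.
\end{prop}

\begin{proof}
Let $Q$ be the cofiber of $q^*$. Suppose first that $\cY$ is a torsor under a line bundle $L$, classified by an extension $0\to L\to W\to\cO\to0$. Let $\pi\colon\cP\to\cX$ be the bundle of lines in $W$, and let $D\subset\cP$ be the section given by $L$. Then $\cY=\cP\setminus D$, so there is a cofiber sequence
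\[ M(\cP\on D)\xrightarrow{\ \iota\ }M(\cP)\xrightarrow{\ j^*\ }M(\cY). \]
Identify $D$ with $\cX$ and set
\[ N=\cO(-D)\otimes\pi^*\big(\cO(D)|_D\big). \]
This line bundle is trivialized along $D$. It has degree $-1$ on the fibers of $\pi$, so $\pi_*N=0$, whereas $\pi_*\cO=\cO$. Consider the map
\[ \alpha=M(\pi_*)-M\big(\pi_*(N\otimes-)\big)\colon M(\cP)\to\one. \]
By the projection formula, $\alpha\pi^*$ is the identity. By Lemma \ref{powers} below, $N\otimes-$ acts as the identity on $M(\cP\on D)$, so $\alpha\iota$ is null. Therefore $\alpha\simeq rj^*$ for some $r\colon M(\cY)\to\one$, and $rq^*\simeq\alpha\pi^*$ is the identity.

It follows that $Q$ is a retract of $Q\otimes M(\cY)$. The latter is the cofiber of $M(\cY)\to M(\cY\times_\cX\cY)$. The torsor $\cY\times_\cX\cY\to\cY$ has a section, so it is a line bundle, and this cofiber vanishes by Proposition \ref{thom}. Thus $Q=0$.

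Now let $\cY$ be a torsor under any vector bundle $W$, and let $g\colon\cF\to\cX$ be the bundle of complete flags in $W$. Since $g_*\cO=\cO$, the unit is a retract of $M(\cF)$. So $Q$ is a retract of the cofiber of $M(\cF)\to M(\cY\times_\cX\cF)$. Dividing by the steps of the universal flag factors $\cY\times_\cX\cF\to\cF$ into a tower of torsors under line bundles. By the first case, each of these induces an equivalence of motives over its own base, and hence over $\cX$ after restriction of scalars. Again $Q=0$.
\end{proof}

\begin{prop}\label{splitting}
Let $f\colon\cS\to BG$ be the stack of decompositions $V=L_1\oplus\dots\oplus L_n$ into line bundles. Then $\one$ is a retract of $M(\cS)$ in $\Mot(BG)$.
\end{prop}

\begin{proof}
As above, $\one$ is a retract of $M(\cF)$, where $\cF$ is now the bundle of complete flags $V_1\subset\dots\subset V_n=V$. We obtain $\cS$ from $\cF$ by choosing splittings of the surjections $V_j\to V_j/V_{j-1}$ one at a time. Each choice is a vector bundle torsor, so $M(\cF)\simeq M(\cS)$ by Proposition \ref{torsors}.
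\end{proof}

We can now prove the completion statement. Let $I_G\subset K_0(BG)$ be the ideal of classes of rank zero, and put
\[ x_j=[\Lambda^jV]-\binom nj\in I_G,\qquad 1\leq j\leq n. \]
We argue with thick subcategories of motives, in the manner of \cite{CMNN}.

\begin{thm}\label{completion}
For every homotopy invariant $F$ on $\Cat_{BG}$ and every $C\in\Cat_{BG}$, the coassembly map $F(C)\to F_{\%}(C)$ is the completion at $(x_1,\dots,x_n)$, and also the completion at $I_G$.
\end{thm}

\begin{proof}
An element of $I_G$ acts on $F(C_S)$ through its image in $K_0(S)$. A class of rank zero on an affine scheme is nilpotent. Hence each $F(C_S)$ is $I_G$-complete, and so is the limit $F_{\%}(C)$. Every $I_G$-complete module is $(x_1,\dots,x_n)$-complete, so it suffices to prove the first assertion.

Let $Q=\one/(x_1,\dots,x_n)$ in $\Mot(BG)$. We claim that $Q$ lies in the thick subcategory generated by $M(B_nG)$.

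In $K_0(\cS)$ put $y_j=1-[L_j]^{-1}$. Modulo $x_1,\dots,x_n$, we have a congruence of polynomials
\[ \prod_j(z-[L_j])\equiv(z-1)^n. \]
Substituting $z=[L_j]$ shows that $y_j^n\in(x_1,\dots,x_n)$. Each $x_i$ acts nilpotently on $f^*Q$, and therefore so does each $y_j$. If $y^m$ acts by zero on an object $A$, then $A$ is a retract of $A\otimes\one/y^m$, which is a finite extension of copies of $A\otimes\one/y$. Applying this $n$ times, $f^*Q$ lies in the thick subcategory generated by $f^*Q\otimes\one/(y_1,\dots,y_n)$. Since $f^*Q$ is finitely built from $\one$, it lies in the thick subcategory generated by $\one/(y_1,\dots,y_n)$.

By Proposition \ref{thom}, this last object is the motive of
\[ (L_1\setminus0)\times_\cS\dots\times_\cS(L_n\setminus0). \]
That stack parametrizes bases of $V$, so it is $B_nG$. Applying $f_*$, we find that $Q\otimes M(\cS)\simeq f_*f^*Q$ lies in the thick subcategory generated by $M(B_nG)$. By Proposition \ref{splitting}, so does its retract $Q$. This proves the claim.

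Let $\Phi$ be the fiber of $F\to F_{\%}$. It is a homotopy invariant, so $A\mapsto\Phi(M(C)\otimes A)$ is an exact functor on $\Mot(BG)$. This functor vanishes on $M(B_nG)$ by Proposition \ref{free}, because $C_{B_nG}$ is free. Hence it vanishes on $Q$. In other words $\Phi(C)/(x_1,\dots,x_n)=0$, as required.
\end{proof}

For $C=\Perf([X/G])$ we have $C_{B_iG}\simeq\Perf((X\times E_iG)/G)$, which gives the last sentence of Theorem \ref{first}. It remains to prove the lemma used in Proposition \ref{torsors}.

\begin{lem}\label{powers}
Let $D$ be an effective Cartier divisor in a quotient stack $\cP$, and let $N$ be a line bundle on $\cP$ with a trivialization along $D$. Then there is a $\Perf(\cP)$-linear homotopy from the identity of $\Perf(\cP\on D)$ to $N\otimes-$.
\end{lem}

\begin{proof}
Let $\cI$ be the ideal of $D$ and $D_m$ the closed substack defined by $\cI^m$. On the smooth site of $D_m$, the trivializations of $N$ that extend the given one form a torsor under $1+\cI/\cI^m$. Since $k$ has characteristic zero and $\cI/\cI^m$ is nilpotent, the formula
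\[ u\longmapsto u^t=\sum_{j\geq0}\binom tj(u-1)^j \]
defines a homomorphism of sheaves of groups $1+\cI/\cI^m\to\cO_{D_m}[t]^\times$. Pushing out the torsor along it gives a line bundle $N^t_m$ on $D_m\times\bA^1$. Its restrictions to $t=0$ and $t=1$ are $\cO$ and $N|_{D_m}$. The line bundles and these two identifications are compatible as $m$ varies. We obtain an invertible object $N^t$ of $\lim_m\QCoh(D_m\times\bA^1)$.

The restriction functor
\[ \QCoh(\cP\times\bA^1\on D\times\bA^1)\longrightarrow\lim_m\QCoh(D_m\times\bA^1) \]
is an equivalence. Indeed, both sides satisfy smooth descent in $\cP$, and for a noetherian affine scheme this is the equivalence between complexes supported on a closed subscheme and complexes on its formal completion \cite[\S\S 6.8, 7.1]{GR}. The equivalence is linear over $\QCoh(\cP\times\bA^1)$. It is defined by pullback, so it commutes with restriction to $t=0$ and $t=1$.

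Tensoring with $N^t$ is therefore a linear autoequivalence of the left side. Like any equivalence, it preserves the compact objects, and these form the category $\Perf(\cP\on D)[t]$. The composite
\[ \Perf(\cP\on D)\longrightarrow\Perf(\cP\on D)[t]\xrightarrow{\ N^t\otimes-\ }\Perf(\cP\on D)[t] \]
is the desired homotopy.
\end{proof}

\begin{cor}\label{ore}
Let $F$ be a homotopy invariant of $k$-linear categories.
\begin{enumerate}
\item If $G$ is unipotent, then $F(C)\to F(C_{\Spec k})$ is an equivalence for all $C\in\Cat_{BG}$.
\item If $R$ is an associative $k$-algebra with a $k$-linear derivation $\delta$, and $R[y;\delta]$ is the Ore extension with $yr-ry=\delta(r)$, then $F(R)\to F(R[y;\delta])$ is an equivalence.
\end{enumerate}
\end{cor}

\begin{proof}
A unipotent group is special and has $I_G=0$. So $F(C)\simeq\Tot F(C_{G^\bullet})$ by Proposition \ref{holim} and Theorem \ref{completion}. Each $G^j$ is an affine space, so all the cosimplicial structure maps are equivalences. This proves (1).

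For (2), let $\mathbb G_a$ act on $A=R[y;\delta]$ by fixing $R$ and translating $y$. Let $C$ be the category of compact $A$-modules in $\QCoh(B\mathbb G_a)$. Then $C_{\Spec k}\simeq\Perf(A)$. The trivial representation generates $\QCoh(B\mathbb G_a)$, so $A$ generates $C$. Its endomorphism algebra is the derived invariants of $A$. This is $R$, because $A\cong R\otimes_k\cO(\mathbb G_a)$ as a representation. Hence $C\to C_{\Spec k}$ is extension of scalars $\Perf(R)\to\Perf(A)$, and (1) applies.
\end{proof}

\section{Review of descent for torus quotients}

An \emph{abstract blow-up square} of quotient stacks is a pullback square
\[ \xymatrix{ [Z'/G]\ar[r]\ar[d] & [X'/G]\ar[d]\\ [Z/G]\ar[r] & [X/G] } \]
in which $Z\to X$ is a closed immersion and $X'\to X$ is projective and an isomorphism over $X\setminus Z$. We allow $X'$ to be empty, so descent for these squares includes nil-invariance. Together with Nisnevich excision it amounts to cdh descent.

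A localizing invariant $F$ of $k$-linear categories is \emph{truncating} if $F(A)\simeq F(\pi_0A)$ for every connective dg algebra $A$. The invariants $KH$, $HP$ and $\Ktop$ are truncating, by \cite{LT}, \cite{Goo} and \cite{Kon} respectively. We use the following known results on torus actions.

\begin{prop}\label{known}
Let $T$ be a split torus, and consider quotient stacks $[X/T]$.
\begin{enumerate}
\item Every truncating invariant takes abstract blow-up squares of such stacks to homotopy pullbacks. See \cite{Hoy20,HK} for $KH$, and \cite{BKRS,ES} in general.
\item $KH_j([X/T])=0$ for $j<-\dim X$ \cite{HK}.
\item Let $P$ be a presheaf of spectra on smooth quasi-projective $T$-schemes that satisfies Nisnevich excision and inverts equivariant vector bundle torsors. If $X$ is smooth and $Z\subset X$ is a smooth invariant closed subscheme with normal bundle $\nu$, then the fibers of $P(X)\to P(X\setminus Z)$ and $P(\nu)\to P(\nu\setminus Z)$ are equivalent \cite[Theorem 3.23]{Hoy17}.
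\item If $X$ is integral, it has a nonempty invariant open subscheme isomorphic to $Y\times T/T'$, where $T'\subseteq T$ is a closed subgroup and $Y$ is affine with trivial action \cite[Proposition 4.10]{Tho86}.
\end{enumerate}
\end{prop}

For $k=\bC$, Blanc \cite{Bla} constructs a natural Chern character $\Ktop(C)\otimes\bC\to HP(C)$. He shows that $\Ktop$ preserves filtered colimits, and that the Chern character is an equivalence when $C=\Perf(Y)$ for a smooth variety $Y$. His lattice conjecture predicts the same for smooth and proper $C$.

Here is the precise form of our second result.

\begin{thm}\label{stacks}
Let $\cX=[X/G]$ be a quotient stack and $F$ a homotopy invariant of $k$-linear categories.
\begin{enumerate}
\item $F(\cX)\simeq F(\cY)$ for every vector bundle torsor $\cY\to\cX$.
\item If $F$ is truncating, it takes abstract blow-up squares over $\cX$ to homotopy pullbacks.
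\item If $k$ is algebraically closed and $G$ is connected, then $KH_j(\cX)=0$ for $j<-\dim X$.
\item If $k=\bC$, then $\Ktop(\cX)\otimes\bC\to HP(\cX)$ is an equivalence.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{second}}

Part (1) of Theorem \ref{stacks} is Proposition \ref{torsors} with $C=\Perf(\cX)$. For the other parts we reduce to a torus.

\begin{prop}\label{retract}
Let $F$ be a homotopy invariant and $T\subset GL_n$ the diagonal torus. For a quotient stack $[X/G]$, put $\widetilde X=(X\times E_nG)/G$. Then $[\widetilde X/T]$ is a quotient stack, and $F([X/G])$ is a retract of $F([\widetilde X/T])$, naturally in $X$.

If $k$ is algebraically closed and $G$ is connected with maximal torus $T_G$, then $F([X/G])$ is also a retract of $F([X/T_G])$.
\end{prop}

\begin{proof}
A linearized ample line bundle on $X$ descends to a $GL_n$-linearized line bundle on $\widetilde X$ that is ample relative to $B_nG$. The homogeneous space $B_nG\cong GL_n/G$ has a $GL_n$-linearized ample line bundle, by Chevalley's theorem. Hence so does $\widetilde X$.

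Since $\cS=[B_nG/T]$, we have $[X/G]\times_{BG}\cS=[\widetilde X/T]$. Fix a retraction $M(\cS)\to\one$ as in Proposition \ref{splitting}, tensor it with $M([X/G])$, and apply $F$. This is natural in $X$ because the retraction does not depend on $X$.

For the second statement, choose a Borel subgroup $H=T_G\ltimes U$. The variety $G/H$ is smooth and projective with $R\Gamma(G/H,\cO)=k$, so $\one$ is a retract of $M(BH)$ in $\Mot(BG)$. Choose subgroups $U=U_0\supset\dots\supset U_r=1$, normal in $H$, with one-dimensional quotients. The fiber of $B(T_GU_{j+1})\to B(T_GU_j)$ is an affine line on which $T_GU_j$ acts by affine transformations. So this map is a torsor under a line bundle. By Proposition \ref{torsors}, $M(BH)\simeq M(BT_G)$. Now tensor with $M([X/G])$ as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stacks}]
The construction $X\mapsto\widetilde X$ preserves abstract blow-up squares, since on stacks it is base change along $\cS\to BG$. By Proposition \ref{retract}, the square of spectra in (2) is a retract of the corresponding square for $T$. That square is a homotopy pullback by Proposition \ref{known}(1), which proves (2). Part (3) follows from the second statement of Proposition \ref{retract} and Proposition \ref{known}(2).

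For (4), let $\Phi$ be the fiber of the Chern character. It is a truncating homotopy invariant. By Proposition \ref{retract} it suffices to show that $\Phi([X/T])=0$ when $T$ is a torus. We use induction on $\dim X$, starting with the empty scheme.

By Proposition \ref{known}(1) we may assume that $X$ is reduced. Choose an equivariant projective resolution of singularities of $X$. In the resulting abstract blow-up square the two closed subschemes have smaller dimension. So we may assume that $X$ is smooth, and then that it is connected.

Let $Z$ be a smooth invariant closed subscheme of a smooth quasi-projective $T$-scheme $X_1$. Part (1) lets us apply Proposition \ref{known}(3) to $\Phi([-/T])$. Combined with Proposition \ref{thom} for the normal bundle, it gives a cofiber sequence
\[ \Phi([Z/T])\to\Phi([X_1/T])\to\Phi([(X_1\setminus Z)/T]). \]
Choose an open subscheme $Y\times T/T'$ of $X$ as in Proposition \ref{known}(4). Its complement has a finite stratification by smooth invariant subschemes of dimension less than $\dim X$. Remove the strata one at a time, each time taking one that is closed in what remains. The cofiber sequence and the inductive hypothesis give
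\[ \Phi([X/T])\simeq\Phi(Y\times BT'). \]

Here $Y$ is smooth and affine, and $T'$ is diagonalizable. So $\Perf(Y\times BT')$ is a direct sum of copies of $\Perf(Y)$, one for each character of $T'$. The functor $\Ktop\otimes\bC$ preserves this sum. So does Hochschild homology with its circle action. The Hochschild homology of each summand lies in degrees $0,\dots,\dim Y$, so only finitely many degrees contribute to any one group of $HP$, and $HP$ preserves the sum as well. Therefore $\Phi(Y\times BT')$ is a sum of copies of $\Phi(Y)$, which vanishes by Blanc's theorem.
\end{proof}

\end{document}
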